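\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Y}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{Deformation Limits of Hyperk\"ahler Structures\\ with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hspace{.15in}
We show that a deformation limit of compact HKT-manifolds need not admit an
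HKT-metric. Simply connected examples exist in every dimension $4n\geq 8$.
They come from an exact criterion: Joyce's hypercomplex bundle over a compact
anti-self-dual four-manifold carries an HKT-metric if and only if the base has
positive Yamabe constant. It also follows that the existence of an HKT-metric
is not determined by Hodge numbers or their quaternionic analogues.

\section*{Introduction}

HKT-metrics were introduced in the study of supersymmetric sigma models
\cite{HP}. On a hypercomplex manifold they take the place of K\"ahler metrics;
see \cite{GP} for the foundations and \cite{FuG} for a recent account. In
dimension four every hyperhermitian metric is HKT. In higher dimensions one has
to ask which compact hypercomplex manifolds carry such a metric, and how the
answer varies in families.

In complex geometry the K\"ahler condition is open under deformations
\cite{KS}, and Hironaka showed that it is not closed \cite{Hironaka}. For the
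HKT-condition, openness was disproved by Fino and Grantcharov \cite{FG}, with a
family of nilmanifolds which is HKT for a single value of the parameter. Swann
later found simply connected hypercomplex manifolds with no HKT-metric
\cite{Swann}. These examples do not decide whether the condition is closed, and
to our knowledge that question has remained open. Theorem \ref{limit} and
Corollary \ref{higher} answer it.

{\it For every $n\geq2$ there is a compact simply connected manifold of
dimension $4n$ with a real-analytic family of hypercomplex structures,
parametrized by $\tau\in(-1,1)$, whose members admit an HKT-metric if and only
if $\tau\neq0$.}

Our examples are the $\SO(3)\times S^1$-bundles which Joyce attached to an
anti-self-dual four-manifold with an Abelian instanton \cite{Joyce}, see also
\cite{PPS}. HKT-metrics on bundles of this kind were constructed by Poon and
Swann from additional data on the base \cite{PS}. We determine exactly when an
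HKT-metric exists, with no symmetry imposed on it (Theorem \ref{criterion}).

{\it Joyce's bundle over a compact connected anti-self-dual four-manifold
$(X,g)$ admits an HKT-metric if and only if the conformal class of $g$ contains
a metric of positive scalar curvature.}

Both implications come from a single one-form, built from the lowest
eigenfunction of the Yamabe operator. When the eigenvalue is positive, this is
a potential one-form in the sense of \cite{OPS}. Otherwise it produces an
obstruction of Harvey--Lawson type \cite{HL,GLV}. The first theorem then follows
from LeBrun's families of anti-self-dual metrics along which the Yamabe
constant changes sign \cite{LeBrun}.

The criterion has a second consequence. Grantcharov, Lejmi and Verbitsky proved
that a compact hypercomplex eight-manifold with Obata holonomy in $\SL(2,\HH)$
is HKT precisely when $h^{0,1}$ is even \cite{GLV}. Lejmi and Weber gave another
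test, based on quaternionic Bott--Chern cohomology \cite{LW}. In the last
section we show that no test in terms of these numbers can hold without the
hypothesis on holonomy.

All manifolds are connected and have no boundary. The letters $(a,b,c)$ always
denote a cyclic permutation of $(1,2,3)$. The Laplacian on functions is
$\Delta=d^*d$, and anti-self-dual means $W^+=0$.

\section{HKT-Metrics and Families}

Let $I_1,I_2,I_3$ be a hypercomplex structure on a manifold $M$, that is, three
integrable complex structures with $I_aI_b=I_c=-I_bI_a$. They act on one-forms
by $(I_a\xi)(v)=-\xi(I_av)$, and on forms of higher degree multiplicatively.
We write $\xi_a=I_a\xi$. Types of forms, and the operators $\del$ and $\delb$,
refer to $I_1$ unless we say otherwise.

A metric $G$ is hyperhermitian if it is invariant under each $I_a$. It then
has fundamental forms $F_a=G(I_a\cdot,\cdot)$, and
\[
\Omega_G=F_2+iF_3
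\]
is of type $(2,0)$. For every real tangent vector $v$,
\begin{equation}\label{positive}
\Omega_G(v,I_2v)=G(v,v).
\end{equation}
We take the characterization in \cite{GP} as our definition.

\begin{definition}
A hyperhermitian metric $G$ is an \emph{HKT-metric} if $\del\Omega_G=0$. A
hypercomplex manifold is \emph{HKT} if it admits such a metric.
\end{definition}

The following is the easy half of the duality between metrics and currents used
in \cite{HL,GLV}.

\begin{lemma}\label{stokes}
Let $G$ be an HKT-metric on a compact eight-manifold $M$, and let $\gamma$ be a
form of type $(1,4)$. Then $\int_M\Omega_G\wedge d\gamma=0$.
\end{lemma}
\bproof
By type, $d\Omega_G\wedge\gamma=\del\Omega_G\wedge\gamma=0$. So
$\Omega_G\wedge d\gamma$ is exact.
\eproof

\begin{definition}
A \emph{real-analytic family} of tensor fields on a compact manifold is a map
from an interval to the space of smooth tensor fields which is real-analytic
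for every $C^k$-norm. A family of hypercomplex structures is a family of
triples $(I_1^t,I_2^t,I_3^t)$, each of which is hypercomplex.
\end{definition}

\section{Bundles over Anti-Self-Dual Manifolds}

In this section we recall Joyce's construction and compute the exterior
derivatives that we need.

Let $(X,g)$ be a compact oriented four-manifold with $W^+=0$ and scalar
curvature $s$. Put $\sigma=s/24$. Let $P\to X$ be the $\SO(3)$-bundle of triples
\[
\omega_a=e^0\wedge e^a+e^b\wedge e^c,
\]
where $e^0,\dots,e^3$ is an oriented orthonormal coframe. The endomorphisms
$J_a$ given by $\omega_a=g(J_a\cdot,\cdot)$ satisfy $J_aJ_b=J_c$ and
$J_ae_0=e_a$. Let $L\to X$ be a principal circle bundle with a real connection
form $\phi_0$ whose curvature $\rho_0=d\phi_0$ is anti-self-dual. Set
\[
\pi\colon M=P\times_XL\longrightarrow X.
\]
We use the same symbol for an object on $X$ and for its pull-back to $M$.

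On $M$ the $\omega_a$ are globally defined sections of $\pi^*\Lambda^2T^*X$. The
Levi-Civita connection determines one-forms $\phi_1,\phi_2,\phi_3$ by
\begin{equation}\label{nabla}
\nabla\omega_a=2(\phi_b\otimes\omega_c-\phi_c\otimes\omega_b).
\end{equation}
The curvature of $\Lambda^+$ consists of $W^++s/12$ and the trace-free Ricci
tensor \cite{AHS}. As $W^+=0$, this reads
\begin{equation}\label{curvature}
d\phi_a=2\phi_b\wedge\phi_c+\sigma\omega_a+\rho_a,
\end{equation}
where $\rho_a$ is a section of $\pi^*\Lambda^-$. The constants may be checked on
the Hopf fibration of the unit seven-sphere, for which $s=48$. Recall that an
anti-self-dual form has type $(1,1)$ for every $J_a$, and that its product with
a self-dual form is zero.

The forms $\phi_0,\dots,\phi_3$ split $T^*M$ as $\RR^4\oplus\pi^*T^*X$. Define
$I_a$ to be $J_a$ on the second summand, and on the first put
\[
I_a\phi_0=\phi_a,\qquad I_a\phi_b=\phi_c,\qquad I_a^2=-1.
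\]
These endomorphisms obey the quaternion relations. We call $(M,I_1,I_2,I_3)$ the
\emph{Joyce bundle} of $(X,g,L,\phi_0)$. Introduce the complex forms
\[
\alpha=\phi_0+i\phi_1,\qquad \beta=\phi_2+i\phi_3,\qquad
\Upsilon=\omega_2+i\omega_3,\qquad \Theta=\alpha\wedge\beta\wedge\Upsilon .
\]
The first two have type $(1,0)$. Since
$\Upsilon=(e^0+ie^1)\wedge(e^2+ie^3)$, the form $\Theta$ has type $(4,0)$ and no
zeros. Equations (\ref{nabla}) and (\ref{curvature}) give
\begin{align}
d\alpha&=-\beta\wedge\ov\beta+i\sigma\omega_1+\rho_0+i\rho_1,\label{dalpha}\\
d\beta&=(\alpha-\ov\alpha)\wedge\beta+\sigma\Upsilon+\rho_2+i\rho_3,
\label{dbeta}\\
\nabla\Upsilon&=(\alpha-\ov\alpha)\otimes\Upsilon-2i\beta\otimes\omega_1.
\label{dUpsilon}
\end{align}
The connection $\nabla$ is torsion-free, so the exterior derivative of a section
of $\pi^*\Lambda^kT^*X$ is the skew-symmetrization of its covariant derivative.

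The integrability in the next statement is due to Joyce \cite{Joyce}. We include
a proof because it also gives a formula for $d\Theta$.

\begin{proposition}\label{integrable}
The triple $I_1,I_2,I_3$ is a hypercomplex structure, and
\begin{equation}\label{dTheta}
d\Theta=-2\ov\alpha\wedge\Theta,\qquad
\del\beta=\alpha\wedge\beta+\sigma\Upsilon .
\end{equation}
\end{proposition}
\bproof
The product of $\Upsilon$ with each of $\omega_1$, $\Upsilon$,
$\rho_0,\dots,\rho_3$ vanishes. Therefore (\ref{dalpha})--(\ref{dUpsilon}) give
\[
d\alpha\wedge\beta\wedge\Upsilon=0,\qquad
-\alpha\wedge d\beta\wedge\Upsilon=-\ov\alpha\wedge\Theta,\qquad
\alpha\wedge\beta\wedge d\Upsilon=-\ov\alpha\wedge\Theta .
\]
Their sum is $d\Theta$. If $\xi$ is a $(1,0)$-form, then $\xi\wedge\Theta=0$, so
$d\xi\wedge\Theta=\xi\wedge d\Theta=0$. Hence $d\xi$ has no $(0,2)$-part, and
$I_1$ is integrable. The construction is invariant under cyclic permutations of
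the indices, so $I_2$ and $I_3$ are integrable too. The formula for $\del\beta$
is the $(2,0)$-part of (\ref{dbeta}).
\eproof

For a real function $f$ on $X$, define a $(1,0)$-form on $M$ by
\[
Df=I_2df+iI_3df=\iota_{\nabla f}\Upsilon .
\]

\begin{lemma}\label{functions}
For every smooth real function $f$ on $X$,
\[
\del f\wedge Df=\frac12|df|^2\,\Upsilon,\qquad
\del Df=\alpha\wedge Df+2\,\del f\wedge\beta-\frac12(\Delta f)\,\Upsilon .
\]
\end{lemma}
\bproof
At a given point of $M$ we may choose the coframe so that $df=r e^0$. Then
$\del f=\frac r2(e^0+ie^1)$ and $Df=r(e^2+ie^3)$, which proves the first
identity.

Let $S=\nabla\nabla f$, viewed as a symmetric endomorphism. By
(\ref{dUpsilon}),
\[
dDf=\sum_{j=0}^3e^j\wedge\iota_{Se_j}\Upsilon
+(\alpha-\ov\alpha)\wedge Df-2i\beta\wedge I_1df .
\]
The trace-free part of $S$ sends self-dual forms to anti-self-dual forms, so it
contributes only to the $(1,1)$-part of the sum. The trace part of $S$ is
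$-\frac14\Delta f$ times the identity, and it contributes
$-\frac12(\Delta f)\Upsilon$. Finally, the $(1,0)$-part of $I_1df$ is
$-i\del f$. Taking $(2,0)$-parts gives the second identity.
\eproof

\section{HKT-Metrics and the Yamabe Operator}

Let $\Y=6\Delta+s$ be the Yamabe operator of $g$, and let $\lambda(g)$ be its
lowest eigenvalue. The corresponding eigenfunction may be taken to be positive.
The metric $u^2g$ has scalar curvature $u^{-3}\Y u$. It follows that the
conformal class of $g$ contains a metric of positive, zero or negative scalar
curvature exactly when $\lambda(g)$ has that sign.

To a positive function $u$ on $X$ we attach
\begin{equation}\label{theta}
\theta=\phi_0-\frac12\,d\log u,\qquad
A=\theta+i\theta_1,\qquad B=\theta_2+i\theta_3,\qquad
\kappa=\frac{\Y u}{24\,u}.
\end{equation}
The forms $A$ and $B$ have type $(1,0)$. They differ from $\alpha$ and $\beta$
by horizontal $(1,0)$-forms, so $A\wedge B\wedge\Upsilon=\Theta$.

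\begin{lemma}\label{two}
With the notation in (\ref{theta}),
\begin{align}
\del B&=A\wedge B+\kappa\Upsilon,\label{plus}\\
d\bigl(u^2B\wedge\ov\Theta\bigr)
&=u^2\,(-A\wedge B+\kappa\Upsilon)\wedge\ov\Theta .\label{minus}
\end{align}
\end{lemma}
\bproof
Put $f=-\frac12\log u$, so that $A=\alpha+2\del f$ and $B=\beta+Df$. By Lemma
\ref{functions},
\[
A\wedge B=\alpha\wedge\beta+\alpha\wedge Df+2\,\del f\wedge\beta
+|df|^2\Upsilon .
\]
The same lemma and (\ref{dTheta}) now give
\[
\del B=A\wedge B+\Bigl(\sigma-\frac12\Delta f-|df|^2\Bigr)\Upsilon .
\]
Since $\Delta\log u=u^{-1}\Delta u+u^{-2}|du|^2$, the coefficient of $\Upsilon$
equals $\sigma+\frac14u^{-1}\Delta u=\kappa$. This is (\ref{plus}).

Next, $\del(u^2)=-4u^2\del f$, and $d\ov\Theta=-2\alpha\wedge\ov\Theta$ by
(\ref{dTheta}). Hence $d(u^2\ov\Theta)=-2u^2A\wedge\ov\Theta$, and
\[
d\bigl(B\wedge u^2\ov\Theta\bigr)
=u^2\,(\del B+2B\wedge A)\wedge\ov\Theta .
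\]
Substituting (\ref{plus}) gives (\ref{minus}).
\eproof

The two identities differ in the sign of $A\wedge B$. The first produces metrics
and the second obstructs them.

\begin{proposition}\label{existence}
If $u>0$ and $\Y u>0$, then
\begin{equation}\label{metric}
G_u=\theta\otimes\theta+\theta_1\otimes\theta_1+\theta_2\otimes\theta_2
+\theta_3\otimes\theta_3+\kappa\,g
\end{equation}
is an HKT-metric on $M$.
\end{proposition}
\bproof
The tensor $G_u$ is invariant under each $I_a$. On the fibres of $\pi$ the forms
$\theta,\theta_1,\theta_2,\theta_3$ restrict to $\phi_0,\dots,\phi_3$. As
$\kappa>0$, it follows that $G_u$ is positive definite. Its fundamental forms
are $F_a=\theta\wedge\theta_a+\theta_b\wedge\theta_c+\kappa\omega_a$. Therefore
$\Omega_{G_u}=A\wedge B+\kappa\Upsilon=\del B$, which is $\del$-closed.
\eproof

\noindent{\bf Remark:}
Equation (\ref{plus}) and its cyclic permutations imply that
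$F_c=\frac12(d\theta_c-I_ad\theta_c)$. Thus $\theta$ is a potential one-form for
$G_u$ as defined in \cite{OPS}. It is closed only when $\phi_0$ is flat. If
$\phi_0$ is flat, $g$ is Einstein with $s>0$ and $u=1$, then (\ref{metric}) is a
constant multiple of the metric which \cite{OPS} associates to a locally
conformally hyperk\"ahler structure.

\bigskip

We turn to the converse. Orient $M$ by the real volume form
$\Theta\wedge\ov\Theta$. Let $V$ be the generator of the circle action,
normalized by $\phi_0(V)=1$. The common kernel $\mathcal H$ of
$\theta,\theta_1,\theta_2,\theta_3$ is preserved by each $I_a$ and projects
isomorphically to $TX$. It has quaternionic rank one. So the restriction of any
hyperhermitian metric $G$ to $\mathcal H$ is $h_G\,g$, for some positive function
$h_G$ on $M$.

\begin{proposition}\label{identity}
For every HKT-metric $G$ on $M$ and every positive function $u$ on $X$,
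\begin{equation}\label{balance}
\int_M u\,(\Y u)\,G(V,V)\;\Theta\wedge\ov\Theta
=24\int_Mu^2h_G\;\Theta\wedge\ov\Theta .
\end{equation}
\end{proposition}
\bproof
Let $v\in\mathcal H$ be the lift of $e_0$. The basis of $(1,0)$-vectors dual to
$A$, $B$, $e^0+ie^1$, $e^2+ie^3$ consists of the $(1,0)$-parts of $V$, $I_2V$,
$v$, $I_2v$. Since $\Omega_G$ has type $(2,0)$, equation (\ref{positive}) gives
\begin{equation}\label{entries}
\Omega_G\wedge\Upsilon=G(V,V)\,\Theta,\qquad
\Omega_G\wedge A\wedge B=G(v,v)\,\Theta=h_G\,\Theta .
\end{equation}
Now apply Lemma \ref{stokes} to $\gamma=u^2B\wedge\ov\Theta$, and use
(\ref{minus}).
\eproof

Together, the last two propositions give the criterion.

\begin{theorem}\label{criterion}
The Joyce bundle of $(X,g,L,\phi_0)$ admits an HKT-metric if and only if
$\lambda(g)>0$.
\end{theorem}
\bproof
Choose $u>0$ with $\Y u=\lambda(g)u$. If $\lambda(g)>0$, Proposition
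\ref{existence} applies. Conversely, if $G$ is an HKT-metric, then
(\ref{balance}) becomes
\begin{equation}\label{ratio}
\lambda(g)\int_M u^2\,G(V,V)\;\Theta\wedge\ov\Theta
=24\int_Mu^2h_G\;\Theta\wedge\ov\Theta .
\end{equation}
Both integrals are positive, so $\lambda(g)>0$.
\eproof

\section{Deformation Limits}

We now vary the metric on the base. The input from four-dimensional geometry is
the following result of LeBrun \cite{LeBrun}.

\begin{theorem}\label{lebrun}
For every $k\geq6$, the connected sum $X=k\CPb$ carries a real-analytic family
of anti-self-dual conformal classes $[g_t]$, $0\leq t\leq1$, such that $[g_0]$
contains a metric of positive scalar curvature and $[g_1]$ contains a metric of
negative scalar curvature.
\end{theorem}

Fix such a family, and normalize the metrics $g_t$ to have the same volume form.
Let $E_1,\dots,E_k$ be the standard basis of $H_2(X,\ZZ)$. Let $L$ be the circle
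bundle whose first Chern class is $1$ on $E_1$ and $0$ on the other $E_j$.

\begin{lemma}\label{family}
The bundle $L$ has a connection $\phi_0^t$ whose curvature is anti-self-dual for
$g_t$, such that the Joyce bundles of $(X,g_t,L,\phi_0^t)$ form a real-analytic
family of hypercomplex structures on one compact simply connected
eight-manifold $M_k$.
\end{lemma}
\bproof
Write $g_t=g_0(R_t\cdot,R_t\cdot)$, with $R_t$ positive and symmetric for $g_0$.
Then $R_t$ is an orientation-preserving bundle isometry from $(TX,g_t)$ to
$(TX,g_0)$, and it is real-analytic in $t$. We use it to identify the bundles
$\Lambda^+$ and $P$ of $g_t$ with those of $g_0$. In particular all the total
spaces are identified with a fixed manifold $M_k$.

Choose any connection $\phi$ on $L$, and consider the operator
\[
\xi\longmapsto\bigl(d^{*_0}\xi,\ (d\xi)^{+_t}\bigr)
\]
from one-forms on $X$ to pairs consisting of a function of mean zero and a
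self-dual form. The subscripts indicate which metric is used. This operator is
elliptic, and it is invertible because $b_1(X)=b_+(X)=0$. Its inverse between
Sobolev spaces is real-analytic in $t$. Let $\xi_t$ be the preimage of
$(0,-(d\phi)^{+_t})$, and put $\phi_0^t=\phi+\xi_t$. This connection has
anti-self-dual curvature. It is real-analytic in $t$, as are the forms
$\phi_1^t,\phi_2^t,\phi_3^t$, and hence so are the $I_a^t$.

Finally, $M_k$ is a principal $\SO(3)\times S^1$-bundle over the simply
connected manifold $X$. Its fundamental group is the cokernel of the map
\[
\bigl(w_2(\Lambda^+),c_1(L)\bigr)\colon
\pi_2(X)=H_2(X,\ZZ)\longrightarrow\ZZ/2\times\ZZ .
\]
We have $w_2(\Lambda^+)=w_2(X)$, and this class is $1$ on every $E_j$. So
$E_1\mapsto(1,1)$ and $E_2\mapsto(1,0)$, and the map is onto.
\eproof

\begin{theorem}\label{limit}
For every $k\geq6$, the manifold $M_k$ carries a real-analytic family of
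hypercomplex structures, parametrized by $\tau\in(-1,1)$, whose members are HKT
if and only if $\tau\neq0$.
\end{theorem}
\bproof
The function $t\mapsto\lambda(g_t)$ is continuous. By Theorem \ref{lebrun} it is
positive at $t=0$ and negative at $t=1$. Let $t_0\in(0,1)$ be its first zero. By
Theorem \ref{criterion}, the members of the family in Lemma \ref{family} are HKT
for $0\leq t<t_0$, and the member at $t_0$ is not. Substitute
$t=t_0(1-\tau^2)$.
\eproof

\noindent{\bf Remark:}
Equation (\ref{ratio}) describes the degeneration. For any choice of HKT-metrics
along the family, the ratio of the mean horizontal size to the mean vertical
size is $\lambda(g_t)/24$. It therefore tends to zero as $t$ tends to $t_0$.

\subsection{Examples in higher dimensions}\label{products}

Let $N$ be a product of $n-2$ hyperk\"ahler K3 surfaces, and give $M_k\times N$
the product hypercomplex structure. This manifold is compact and simply
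connected, and its dimension is $4n$. The product of an HKT-metric on $M_k$ with
the metric of $N$ is HKT. Conversely, each slice $M_k\times\{p\}$ is a
hypercomplex submanifold, and restriction to it commutes with $\del$. So an
HKT-metric on the product restricts to one on $M_k$. Theorem \ref{limit} now has
the following extension.

\begin{corollary}\label{higher}
For every $n\geq2$ there is a compact simply connected manifold of dimension
$4n$ with a real-analytic family of hypercomplex structures, parametrized by
$\tau\in(-1,1)$, whose members are HKT if and only if $\tau\neq0$.
\end{corollary}

The restriction on $n$ is necessary. For $n=1$ there are no non-zero
$(3,0)$-forms, so every hyperhermitian metric is HKT.

\section{Comparing HKT and Non-HKT Structures}

In the family of Lemma \ref{family}, the HKT-condition holds on one open set of
parameters and fails on another. Dimensions of cohomology groups cannot vary in
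that way.

By the \emph{cohomological numbers} of a compact hypercomplex manifold we mean
the dimensions of the Dolbeault, Bott--Chern and Aeppli groups of $I_1$ in all
bidegrees, together with the dimensions of the quaternionic Bott--Chern and
Aeppli groups of $(p,0)$-forms introduced in \cite{GLV}.

\begin{proposition}\label{numbers}
For every $n\geq2$ there are two deformation equivalent hypercomplex structures
on a compact simply connected $4n$-manifold which have the same cohomological
numbers, and of which exactly one is HKT.
\end{proposition}
\bproof
Consider the family of Lemma \ref{family} for $0\leq t\leq1$, multiplied by the
manifold $N$ of Section \ref{products}. The isomorphism
\[
TM_k\longrightarrow\RR^4\oplus\pi^*TX,\qquad
w\longmapsto\bigl(\phi_0^t(w),\dots,\phi_3^t(w),R_t\pi_*w\bigr),
\]
is real-analytic in $t$, and it carries the $I_a^t$ to a triple that does not
depend on $t$. It identifies the bundles of $(p,q)$-forms for different $t$, and
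it provides a real-analytic family of hyperhermitian metrics.

Each cohomological number is the dimension of the kernel of an elliptic operator
formed from such a metric; see \cite{KS,Schweitzer,GLV}. We thus obtain finitely
many real-analytic families of Fredholm operators between fixed Sobolev spaces.
Near any parameter value, the kernel of such an operator is isomorphic to the
kernel of a finite matrix with real-analytic entries. The rank of this matrix is
constant on a punctured neighbourhood. Hence all the cohomological numbers are
constant on $[0,1]$ outside a finite set.

The sets $\{t:\lambda(g_t)>0\}$ and $\{t:\lambda(g_t)<0\}$ are open and
non-empty. Choose a point in each, avoiding the finite set, and apply Theorem
\ref{criterion} and Section \ref{products}.
\eproof

When $\lambda(g)$ is negative the obstruction is strict. It then survives all
small deformations, whether or not they are Joyce bundles.

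\begin{proposition}\label{stable}
Let $M$ be a Joyce bundle with $\lambda(g)<0$. Then no hypercomplex structure on
$M$ that is sufficiently $C^1$-close to the given one is HKT.
\end{proposition}
\bproof
Choose $u>0$ with $\Y u=\lambda(g)u$, so that $\kappa$ is a negative constant.
Put $\gamma=u^2B\wedge\ov\Theta$. Let $G$ be a non-zero positive semi-definite
hyperhermitian form on a tangent space of $M$. The identities (\ref{entries})
are pointwise and linear in $G$. Together with (\ref{minus}) they give
\[
-\Omega_G\wedge d\gamma
=u^2\bigl(h_G+|\kappa|\,G(V,V)\bigr)\,\Theta\wedge\ov\Theta .
\]
The coefficient is positive, because $\mathcal H$ and the quaternionic span of
$V$ together span the tangent space. By compactness it has a positive lower
bound over all such $G$ of norm one, for a fixed auxiliary metric.

Now let $I_1',I_2',I_3'$ be a $C^1$-close hypercomplex structure, and let
$\gamma'$ be the $(1,4)$-part of $\gamma$ with respect to $I_1'$. Then $d\gamma'$
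is uniformly close to $d\gamma$. Also, the positive semi-definite hyperhermitian
forms of norm one for the new structure are uniformly close to those for the old
one. So the real part of $-\Omega_{G'}\wedge d\gamma'$ is positive everywhere,
for every metric $G'$ that is hyperhermitian for the new structure. By Lemma
\ref{stokes}, $G'$ is not HKT.
\eproof

In particular, on $M_k$ the HKT-structures are not even dense among the
hypercomplex structures that are deformation equivalent to them.

\bigskip
\noindent{\bf Remark:}
The canonical bundle of a Joyce bundle is never holomorphically trivial. Indeed,
if $w\Theta$ were a holomorphic section without zeros, then (\ref{dTheta}) would
give $\delb w=2w\ov\alpha$. On a fibre of $\pi$, equation (\ref{dalpha}) would
then give $i\del\delb\log|w|^2=4i\beta\wedge\ov\beta$. This form is semi-positive
and non-zero, which contradicts the maximum principle on the compact fibre. So
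Proposition \ref{numbers} is consistent with \cite{GLV,LW}. Our examples leave
open whether the HKT-condition is closed among hypercomplex structures with
holonomy in $\SL(n,\HH)$.

\end{document}
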